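\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\clo}[1]{\overline{\langle #1\rangle}}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
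\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{Commutativity of derived spherical Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived spherical Hecke algebra of an unramified reductive
group over a local field is graded commutative whenever the residue
characteristic is invertible in the coefficient ring. This answers a question
of Venkatesh. For split groups, and odd primes $\ell$ not dividing the order
of the Weyl group, we also extend his derived Satake isomorphism to residue
fields of any order $q$ prime to $\ell$. We deduce that the $\ell$-adic
derived Hecke algebra then depends on the local field only through the closed
subgroup of $\Z_\ell^\times$ generated by $q$.
\end{abstract}

\maketitle

Let $F$ be a nonarchimedean local field, with ring of integers $\calo$,
uniformizer $\varpi$, and residue field $\F_q$ of characteristic $p$. Let
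$\GG$ be a connected reductive group scheme over $\calo$, and set $G=\GG(F)$,
$K=\GG(\calo)$, and $X=G/K$. The \emph{derived spherical Hecke algebra} with
coefficients in a (discrete) commutative ring $\Lambda$ is
\[ \calh^*(\GG,F;\Lambda)=\Ext^*_G(\Lambda[X],\Lambda[X]), \]
where $\Ext$ is taken among smooth representations. Venkatesh \cite{V}
introduced its action on the cohomology of arithmetic groups, to explain why
one system of Hecke eigenvalues occurs in several degrees.

In degree zero this is the classical spherical Hecke algebra, which is
commutative. Venkatesh showed that the whole algebra is graded commutative
when $\GG$ is split, $\Lambda=\Z/\ell^n$, $q\equiv1\pmod{\ell^n}$, and the
prime $\ell$ does not divide the order of the Weyl group \cite[\S3]{V}. He
left open whether commutativity holds in general. Our main result says that
it does.

\begin{Th}\label{ThA}
For every connected reductive group scheme $\GG$ over $\calo$, and every
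commutative ring $\Lambda$ in which $p$ is invertible, the algebra
$\calh^*(\GG,F;\Lambda)$ is graded commutative.
\end{Th}

\noindent Thus $\GG$ need not be split, $q$ is arbitrary, and the
characteristic of $\Lambda$ may be $2$ or a torsion prime for $\GG$.
Operators at different places commute in the graded sense, so the global
derived Hecke algebra of \cite{V} is also graded commutative, with no
restriction to Taylor--Wiles primes. The theorem fails if $p$ is not assumed
invertible, and also if $K$ is only assumed to be a special maximal compact
subgroup (Example \ref{ex:sharp}).

Our second result compares different local fields, which may have different
residue characteristics.

\begin{Th}\label{ThB}
Let $\ell$ be an odd prime, and let $\GG$ be a split connected reductive group
scheme over $\Z$ with Weyl group $W$. Let $F$ and $F'$ have residue fields of
orders $q$ and $q'$ prime to $\ell$, and assume $\clo{q}=\clo{q'}$ in
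$\Z_\ell^\times$. Then $\calh^*(\GG,F;\Lambda)\cong\calh^*(\GG,F';\Lambda)$
as graded $\Lambda$-algebras in each of the following cases:
\begin{enumerate}
\item $\ell\nmid|W|$, and $\Lambda$ is any commutative $\Z_\ell$-algebra;
\item $\GG$ is $GL_n$, $Sp_{2n}$, or $SO_{2n+1}$, and $\Lambda$ is any
commutative $\F_\ell$-algebra.
\end{enumerate}
\end{Th}

\noindent In the same cases, Theorem \ref{t:satake} describes the algebra
explicitly for every $q$. Unlike Theorem \ref{ThA}, these two results are not
proved for all $\ell$, and we do not know whether Theorem \ref{ThB} needs its
restrictions.

Theorem \ref{ThB} is modelled on the work of Broto, M\o ller, and Oliver \cite{BMO} on
finite groups of Lie type. By a theorem of Friedlander, the $\ell$-completed
classifying space of $\GG(q)$ is the homotopy fixed space of the unstable
Adams operation $\psi^q$ on a space which does not involve $q$. They observed
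that such a fixed space depends only on $\clo q$. This gives equivalences
which are seen by all finite $\ell$-groups, although no isomorphism of the
ambient groups induces them.

For Theorem \ref{ThA}, we consider pairs of points of $X$. If a finite
$\ell$-group $P$ fixes two points, then they are joined by a cocharacter which
commutes with $P$, so $X^P$ is a set of the same kind as $X$. The products
$h_1*h_2$ and $h_2*h_1$ are sums of transfers over two finite sets which need
not be isomorphic; for $GL_3$, they can be the lines and the planes of
$\F_q^3$. The description of $X^P$ shows that no finite $\ell$-group can tell
these sets apart, and this proves Theorem \ref{ThA}. For Theorem \ref{ThB},
we identify the commuting pairs of an $\ell$-subgroup and a cocharacter with
the fixed points of $\psi^q$ on a set which does not involve $q$. As in
\cite{BMO}, they depend only on $\clo q$. The resulting additive isomorphism
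does not respect products, even in degree zero. We correct it using the
Satake transforms of all the centralizers at once.

Apart from \cite{V}, the closest earlier result we know is that of Gehrmann
\cite{Ge}, who adapted Gelfand's trick to get commutativity for split groups
under restrictions on the coefficients. Zhu \cite{Z1} conjectured a
description of $\calh^*$ in terms of the stack of Langlands parameters; see
also \cite{Fe}, and \cite{Z2}, where the results with modular coefficients
exclude small primes. We use none of this. Restricting Hecke operators to
fixed point sets is the Brauer homomorphism of Treumann and Venkatesh
\cite{TV}, which also underlies the derived Satake isomorphism of \cite{V}.
Those arguments need the nontrivial orbits to contribute zero. For Theorem
\ref{ThA} we keep all orbits, and count them over $\Z$ by Burnside's method of
marks. For unipotent representations of finite reductive groups, local
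constancy in $q\in\Z_\ell^\times$ was recently proved by Eteve \cite{Et}.

Section 1 recalls the explicit model for derived Hecke algebras. Section 2
gives a general criterion for commutativity (Theorem \ref{t:criterion}), from
which Theorem \ref{ThA} is deduced in Section 3. In Section 4 we describe the
algebra in terms of fixed points of $\psi^q$, and in Section 5 we prove
Theorem \ref{ThB}.

\section{Derived Hecke algebras}

In this section and the next, $G$ is any locally profinite group with an open
pro-$p$ subgroup, $K\le G$ is compact and open, and $p\in\Lambda^\times$. Set
$X=G/K$, with base point $x_0$. We write $G_{xy}$ and $G_{xyz}$ for pointwise
stabilizers, $H^*(-)$ for continuous cohomology with coefficients in
$\Lambda$, and $\tr$ for the transfer.

\begin{defn}\label{d:hecke}
Let $\calh^*$ be the graded module of functions $h$ which assign to each
$(x,y)\in X\times X$ a class $h(x,y)\in H^*(G_{xy})$, are invariant under
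$G$, and vanish outside finitely many $G$-orbits. The product is
\[ (h_1*h_2)(x,z)=\sum_{y\in G_{xz}\backslash X}
\tr_{G_{xyz}}^{G_{xz}}\bigl(h_1(x,y)\,h_2(y,z)\bigr), \]
where both factors are first restricted to $G_{xyz}$.
\end{defn}

This is the model for $\Ext^*_G(\Lambda[X],\Lambda[X])$ in
\cite[\S2 and Appendix A]{V}, obtained from Shapiro's lemma and the double
coset formula. We use only this model.

\begin{lemma}\label{l:restrict}
Fix $x,z\in X$.
\begin{enumerate}
\item For each prime $\ell\ne p$, the Sylow $\ell$-subgroups of $G_{xz}$ are
finite. A class in $H^*(G_{xz})$ which vanishes on these for all $\ell\ne p$
is zero.
\item For each finite subgroup $P\le G_{xz}$,
\[ (h_1*h_2)(x,z)|_P=\sum_{y\in P\backslash X}
\tr_{P_y}^P\bigl(h_1(x,y)|_{P_y}\cdot h_2(y,z)|_{P_y}\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be an open normal pro-$p$ subgroup of $G_{xz}$. Then
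$H^*(G_{xz})=H^*(G_{xz}/U)$, and Sylow $\ell$-subgroups map isomorphically to
those of $G_{xz}/U$. A class which vanishes on all of them is killed by the
greatest common divisor of their indices in $G_{xz}/U$, which is a power of
$p$. This proves (a). Point (b) is the double coset formula.
\end{proof}

When a group $C$ acts on a set $Z$, let $\calh(C,Z)$ be the ring of
$C$-invariant functions $f\colon Z\times Z\to\Z$ such that each $f(x,-)$ has
finite support, with product
\[ (f_1*f_2)(x,z)=\sum_{y\in Z}f_1(x,y)f_2(y,z). \]
For a transitive action, this is the ordinary Hecke ring.

\section{Transfers and fixed point sets}

A finite $P$-set is determined by the orders of its fixed point sets. We need
the version of this theorem of Burnside in which points carry cohomology
classes.

\begin{defn}
Let $P$ be a finite group. A \emph{labelled $P$-set} is a finite $P$-set $Z$,
together with classes $u_y\in H^*(P_y)$ for $y\in Z$, such that conjugation
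by $g\in P$ takes $u_y$ to $u_{gy}$. Set
\[ t(Z)=\sum_{y\in P\backslash Z}\tr_{P_y}^P(u_y)\in H^*(P). \]
For $Q\le P$ and $u\in H^*(Q)$, let $m_Z(Q,u)$ be the number of $y\in Z^Q$
such that $u_y|_Q=u$.
\end{defn}

\begin{lemma}\label{l:marks}
If $Z$ and $Z'$ are labelled $P$-sets with $m_Z=m_{Z'}$, then there is a
$P$-bijection $Z\to Z'$ which preserves labels. In particular, $t(Z)=t(Z')$.
\end{lemma}

\begin{proof}
We use induction on $|Z|=|Z'|$, and may assume the sets are nonempty. Choose
$(Q,u)$ with $m_Z(Q,u)\ne0$ and $|Q|$ as large as possible. There are then
points $y\in Z^Q$ and $y'\in (Z')^Q$ whose labels restrict to $u$. By
maximality, both have stabilizer exactly $Q$, so both have label $u$. Thus
$gy\mapsto gy'$ is a label preserving bijection between their orbits. After
these orbits are removed, the hypothesis still holds.
\end{proof}

\begin{thm}\label{t:criterion}
Assume that $\calh(C_G(Q),X^Q)$ is commutative for each prime $\ell\ne p$ and
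each finite $\ell$-subgroup $Q\le K$. Then $\calh^*$ is graded commutative.
\end{thm}

\begin{proof}
Fix $h_1\in\calh^i$ and $h_2\in\calh^j$, with supports
$\Sigma_1,\Sigma_2\subseteq X\times X$. Fix $z\in X$, set $x=x_0$, and let $P$
be a Sylow $\ell$-subgroup of $G_{xz}$ for some $\ell\ne p$. Consider the
labelled $P$-sets
\begin{align*}
Z&=\{y\mid (x,y)\in\Sigma_1,\ (y,z)\in\Sigma_2\},&
u_y&=h_1(x,y)|_{P_y}\cdot h_2(y,z)|_{P_y},\\
Z'&=\{y\mid (x,y)\in\Sigma_2,\ (y,z)\in\Sigma_1\},&
u'_y&=h_1(y,z)|_{P_y}\cdot h_2(x,y)|_{P_y}.
\end{align*}
They are finite because $K$ has finite orbits on $X$. By Lemma
\ref{l:restrict}(b) and the graded commutativity of cup products,
\begin{equation}\label{e:two}
(h_1*h_2)(x,z)|_P=t(Z)\qquad\text{and}\qquad
(h_2*h_1)(x,z)|_P=(-1)^{ij}\,t(Z').
\end{equation}

Now fix $Q\le P$. For $k=1,2$ and $u\in H^*(Q)$, let $f_{k,u}$ be the
characteristic function of
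\[ \{(y_1,y_2)\in\Sigma_k\cap(X^Q\times X^Q)\mid h_k(y_1,y_2)|_Q=u\}. \]
This set is invariant under $C_G(Q)$, since $h_k$ is $G$-invariant and
$C_G(Q)$ acts trivially on $H^*(Q)$. Hence $f_{k,u}\in\calh(C_G(Q),X^Q)$.
Sorting the $Q$-fixed points by the two factors of their labels gives
\begin{align*}
m_Z(Q,u)&=\sum_{u_1u_2=u}(f_{1,u_1}*f_{2,u_2})(x,z),\\
m_{Z'}(Q,u)&=\sum_{u_1u_2=u}(f_{2,u_2}*f_{1,u_1})(x,z).
\end{align*}
Both sums run over pairs $(u_1,u_2)\in H^i(Q)\times H^j(Q)$ with product $u$,
and have finitely many nonzero terms. By hypothesis, they agree term by term.

So $t(Z)=t(Z')$ by Lemma \ref{l:marks}. By \eqref{e:two} and Lemma
\ref{l:restrict}(a), it follows that $h_1*h_2=(-1)^{ij}h_2*h_1$.
\end{proof}

\section{Reductive groups over local fields}

We return to $G=\GG(F)$ and $K=\GG(\calo)$, and use the following standard
facts.

\smallskip\noindent\textbf{(R1)} Each point of $X$ is $\lambda(\varpi)x_0$ for
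some cocharacter $\lambda$ of $\GG$ defined over $\calo$. The $K$-orbits on
$X$ correspond bijectively to the dominant cocharacters of a maximal split
torus of $\GG$ (the Cartan decomposition \cite[3.3.3]{Ti}).

\smallskip\noindent\textbf{(R2)} Let $K_\lambda\le K$ be the stabilizer of
$\lambda(\varpi)x_0$, and let $\LL_\lambda$ be the centralizer of $\lambda$.
The image of $K_\lambda$ in $\GG(q)=\GG(\F_q)$ is a parabolic subgroup with
Levi factor $\LL_\lambda(q)$. Thus $K_\lambda$ maps onto $\LL_\lambda(q)$ with
pro-$p$ kernel, and so does its subgroup $\LL_\lambda(\calo)$.

\smallskip\noindent\textbf{(R3)} If $Q\le K$ is finite of order prime to $p$,
then the centralizer $C_\GG(Q)$ is smooth, and its fibers have reductive
identity components \cite[A.8.10, A.8.12]{CGP}. Hence its fiberwise identity
component is a closed, connected reductive subgroup scheme of $\GG$
\cite[Proposition 3.1.3]{Co}.

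\smallskip\noindent\textbf{(R4)} For each connected reductive group scheme
$\MM$ over $\calo$, the ring $\calh(\MM(F),\MM(F)/\MM(\calo))$ is commutative.
This is Satake's theorem \cite[\S4]{Ca}.

\smallskip
The next proposition is close to the theorem of Prasad and Yu \cite{PY} on
fixed points in buildings. For $\ell$-groups there is a direct proof.

\begin{prop}\label{p:fixed}
Let $Q\le K$ be a finite $\ell$-group, where $\ell\ne p$, and let $\MM$ be the
identity component of $C_\GG(Q)$. Then each $y\in X^Q$ is
$\lambda(\varpi)x_0$ for some cocharacter $\lambda$ of $\MM$ defined over
$\calo$. In particular, $X^Q=\MM(F)/\MM(\calo)$.
\end{prop}

\begin{proof}
Write $y=\lambda(\varpi)x_0$ as in (R1), so that $Q\le K_\lambda$. By (R2),
$\LL_\lambda(\calo)$ contains a Sylow $\ell$-subgroup of $K_\lambda$. Hence
$Q\le g\LL_\lambda(\calo)g^{-1}$ for some $g\in K_\lambda$. The cocharacter
$g\lambda g^{-1}$ commutes with $Q$, and so factors through $\MM$. Since $g$
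fixes $x_0$ and $y$, we have $g\lambda(\varpi)g^{-1}x_0=y$. Thus $\MM(F)$ is
transitive on $X^Q$. The stabilizer $\MM(F)\cap K$ equals $\MM(\calo)$, because
$\MM$ is closed in $\GG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $Q$ and $\MM$ be as in Proposition \ref{p:fixed}. Since
$\MM(F)\le C_G(Q)$, the ring $\calh(C_G(Q),X^Q)$ is a subring of
$\calh(\MM(F),\MM(F)/\MM(\calo))$. The latter is commutative by (R3) and (R4).
So Theorem \ref{t:criterion} applies.
\end{proof}

\begin{exmp}\label{ex:sharp}
In each of the following cases, $\calh^0$ is commutative but $\calh^*$ is not
graded commutative.

\textbf{(a)} Let $F=\F_q((t))$, $\GG=GL_2$, and $\Lambda=\F_p$. The product
formula of Definition \ref{d:hecke} still applies when one factor is
supported on the diagonal. Let $h$ be supported there, with $h(x_0,x_0)$
inflated from a nonzero class of positive degree in $H^*(GL_2(q);\F_p)$. Let
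$T\in\calh^0$ be the characteristic function of the orbit of the pair of
lattices $x=\calo\oplus\calo$ and $y=\calo\oplus t\calo$. Then $(h*T)(x,y)$
and $(T*h)(x,y)$ are the restrictions of $h(x,x)$ and $h(y,y)$. The constant
upper unitriangular matrices act on $x/tx$ as a Sylow $p$-subgroup of
$GL_2(q)$, and act trivially on $y/ty$. On this subgroup, the first class is
nonzero and the second is zero.

\textbf{(b)} Let $G=D^\times$ and $K=\calo_D^\times$, where $D$ is the
quaternion division algebra over $F$. Let $\Lambda=\F_\ell$ for an odd prime
$\ell\mid q+1$. Then $\calh^*$ is the skew group ring of $G/K\cong\Z$ over
$H^*(\F_{q^2}^\times;\F_\ell)$, and a generator of $\Z$ acts by $-1$ on the
nonzero group $H^1$.
\end{exmp}

\section{Fixed points of the Adams operation}

From now on, $\ell$, $\GG$, and $\Lambda$ are as in case (a) or (b) of Theorem
\ref{ThB}. Let $\TT$ be a split maximal torus, with cocharacter lattice $Y$
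and root system $\Phi$. Let $e$ be the order of $q$ modulo $\ell$, and let
$\ell^a$ be the largest power of $\ell$ dividing $q^e-1$. Then
\[ \Gamma=\clo q=\mu_e\times(1+\ell^a\Z_\ell). \]
Set $T=Y/\ell^aY$. After choosing a root of unity, we identify $T$ with the
$\ell^a$-torsion in $\TT(\overline\F_q)$. Frobenius acts on it by the operation
$\psi^q\colon t\mapsto qt$.

In each Levi subgroup of $\GG(\overline\F_q)$, the center has component group
of order prime to $\ell$, and the centralizer of an $\ell$-element is again a
(connected) Levi subgroup. In case (a) this holds because $\ell\nmid|W|$; see
\cite[II.4]{SS}. In case (b) it follows by decomposing the natural module
into eigenspaces. By induction, each abelian $\ell$-subgroup of a Levi
subgroup lies in a maximal torus of it, and has a Levi subgroup as
centralizer.

\begin{defn}
Let $\cald$ be the set of pairs $(P,\lambda)$, with $P\le T$ and $\lambda\in Y$,
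such that some $w\in W$ fixes $\lambda$ and acts on $P$ as multiplication by
$q$.
\end{defn}

For given $(P,\lambda)$, the units of $\Z_\ell$ which act on $P$ as some
element of the stabilizer $W_\lambda$ form a closed subgroup. So $\cald$
depends only on $\Gamma$.

\begin{prop}\label{p:additive}
As a graded module, $\calh^*$ is the module of all families
$h(P,\lambda)\in H^*(P)$, for $(P,\lambda)\in\cald$, which are $W$-invariant,
compatible with restriction to subgroups, and zero for all but finitely many
$\lambda$.
\end{prop}

\begin{proof}
By (R1) and (R2), $\calh^*=\bigoplus_{\lambda\in Y/W}H^*(\LL_\lambda(q))$. Fix
$\lambda$, and let $\cala$ be the category of abelian subgroups of
$\LL_\lambda(q)$ of exponent dividing $\ell^a$, with morphisms induced by
conjugation. Write $\Rep(P,-)$ for the set of conjugacy classes of
homomorphisms from $P$. When $P$ is abelian of exponent dividing $\ell^a$,
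the above remarks give
$\Rep(P,\LL_\lambda(\overline\F_q))=\Hom(P,T)/W_\lambda$. Since centralizers
are connected, Lang's theorem (cf.\ \cite[Proposition 3.5]{BMO}) gives
\[ \Rep(P,\LL_\lambda(q))\cong\bigl(\Hom(P,T)/W_\lambda\bigr)^{\psi^q}, \]
naturally in $P$. Thus $\cala$ is equivalent, compatibly with underlying
groups, to the category of those $P$ with $(P,\lambda)\in\cald$ and the
morphisms induced by $W_\lambda$. It remains to show that
\begin{equation}\label{e:lim}
H^*(\LL_\lambda(q))\longrightarrow\varprojlim_{P\in\cala}H^*(P)
\end{equation}
is bijective.

\smallskip\noindent\textbf{Case (a):} A Sylow $\ell$-subgroup normalizes a
maximal torus \cite[II.5.16]{SS}, and hence lies in it. Each of its elements
$t$ is conjugate to $t^q$ under the Weyl group, so the order of $t$ divides
$q^{e|W|}-1$, whose $\ell$-part is $\ell^a$. Thus $\cala$ contains all
$\ell$-subgroups, and \eqref{e:lim} is bijective by the stable elements
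theorem \cite[XII.10.1]{CE}.

\smallskip\noindent\textbf{Case (b):} We may take $\Lambda=\F_\ell$. It is
enough to find $S\in\cala$ which contains a conjugate of each object of
$\cala$, and such that restriction identifies the cohomology of the group
with the invariants in $H^*(S)$ of the normalizer of $S$. This property
passes to products, and depends only on the fusion system. For $GL_m(q)$,
take $S\cong(\Z/\ell^a)^{\lfloor m/e\rfloor}$ inside
$(\F_{q^e}^\times)^{\lfloor m/e\rfloor}$. The first condition holds since
nontrivial irreducible $\F_q$-representations of objects of $\cala$ have
dimension $e$. The second is a theorem of Quillen for odd $\ell$
\cite[\S8]{Q}. By \cite[Theorem A and \S5]{BMO}, the groups $Sp_{2m}(q)$ and
$SO_{2m+1}(q)$ have the same $\ell$-fusion system as $GL_{2m}(q_1)$, where
$\clo{q_1}=\clo{-1,q}$. The integer $a$ is the same for $q_1$ as for $q$.
Since $\LL_\lambda(q)$ is a product of such groups, this finishes the proof.
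\end{proof}

To describe the product, fix $P$ with $(P,0)\in\cald$, and set
\[ Y_P=\{\lambda\in Y\mid(P,\lambda)\in\cald\},\qquad
\Phi_P=\{\alpha\in\Phi\mid\alpha|_P=0\}. \]
The pointwise stabilizer $W_P$ of $P$ is the Weyl group of $\Phi_P$, since the
centralizer of $P$ is connected. Choose a positive system in $\Phi_P$, and let
$2\rho_P$ be its sum. For each $\gamma\in\Gamma$, there is a unique
$w_\gamma\in W$ which acts on $P$ as $\gamma$ and preserves the positive
system. The map $\gamma\mapsto w_\gamma$ is a homomorphism which factors
through $\mu_e$. Let $A_P\le Y$ be the lattice fixed by all $w_\gamma$. Its
dominant elements represent the orbits of $W_P$ on $Y_P$.

By the proof of Proposition \ref{p:additive}, $P$ determines a conjugacy class
of embeddings into $\GG(q)$, and hence into $K$. We fix one, and let $\MM_P$
be its connected centralizer. By Lang's theorem, this is the unramified group
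with cocharacter lattice $Y$ and roots $\Phi_P$, twisted by $w_q$. In
particular, its maximal split torus has cocharacter lattice $A_P$. By
Proposition \ref{p:fixed} and (R1), the ring
\[ \calh_P=\calh(\MM_P(F),X^P) \]
is thus identified additively with the finitely supported $W_P$-invariant
functions $Y_P\to\Z$. If $x,y\in X^P$ have relative position $\lambda\in Y_P$,
then $h(x,y)|_P=h(P,\lambda)$. For $Q\le P$, restriction of functions from
$X^Q$ to $X^P$ corresponds to restriction from $Y_Q$ to $Y_P$.

Finally, set
\[ \overline P=\{t\in T^{W_P}\mid w_\gamma t=\gamma t
\text{ for all }\gamma\in\Gamma\}, \]
and call $P$ \emph{full} if $P=\overline P$. Then $P\le\overline P$,
$W_{\overline P}=W_P$, and $Y_{\overline P}=Y_P$. Also, $\overline P$ is full,
and $Q\le P$ implies $\overline Q\le\overline P$.

\begin{lemma}\label{l:full}
Let $P$ be full, and let $\zeta\in\mu_e$ be congruent to $q$ modulo $\ell^a$.
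\begin{enumerate}
\item $P=V/\ell^aV$, where $V$ is the $\zeta$-eigenspace of $w_q$ on
$Y^{W_P}\otimes\Z_\ell$.
\item For $y\in X\smallsetminus X^P$, the stabilizer $P_y$ is a direct factor
of $P$ of index divisible by $\ell^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell$ is odd, $T^{W_P}$ is the $\ell^a$-torsion in the center of the
Levi subgroup with roots $\Phi_P$. That center has component group of order
prime to $\ell$, so $T^{W_P}=Y^{W_P}/\ell^aY^{W_P}$. As $w_q^e=1$ and
$e\mid\ell-1$, the module $Y^{W_P}\otimes\Z_\ell$ is the direct sum of the
eigenspaces of $w_q$. This proves (a).

Set $Q=P_y$. Then $\overline Q\le P$, and $\MM_{\overline Q}=\MM_Q$ since one
contains the other and they have the same roots. So $X^{\overline Q}=X^Q$ by
Proposition \ref{p:fixed}, whence $\overline Q=Q$. By (a), $Q<P$ are both free
$\Z/\ell^a$-modules, and (b) follows.
\end{proof}

For full $P$, set $\overline H^*(P)=H^*(P)/\ell^aH^*(P)$. By the K\"unneth and
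universal coefficient theorems, this differs from $H^*(P)$ only in degree
zero. For $h\in\calh^*$, let $h^0$ be its component of degree zero, and let
$h_P\in\calh_P\otimes\overline H^*(P)$ be the function
$\lambda\mapsto h(P,\lambda)$.

\begin{thm}\label{t:satake}
The map $h\mapsto(h^0,(h_P))$ is an injective homomorphism of graded algebras
\[ \calh^*\longrightarrow\calh^0\times
\prod_{P\textup{ full}}\calh_P\otimes\overline H^*(P). \]
In positive degrees, its image consists of the $W$-invariant families $(h_P)$
such that $h_Q(\lambda)=h_P(\lambda)|_Q$ whenever $Q\le P$ are full and
$\lambda\in Y_P$.
\end{thm}

\begin{proof}
For each $(P,\lambda)\in\cald$, the class $h(P,\lambda)$ is the restriction of
$h(\overline P,\lambda)$. So injectivity and the description of the image
follow from Proposition \ref{p:additive}.

Let $P$ be full, and let $y\in X\smallsetminus X^P$. By Lemma \ref{l:full}(b),
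each class in $H^*(P_y)$ extends to $P$, and so its transfer to $P$ is
divisible by $[P:P_y]$, hence by $\ell^a$. Thus only the points of $X^P$
contribute to the sum in Lemma \ref{l:restrict}(b), when it is computed in
$\overline H^*(P)$. This says that $h\mapsto h_P$ is multiplicative.
\end{proof}

Suppose $e=1$ and $\ell^a\Lambda=0$. Then $T$ is full, $Y_T=Y$, and
$\calh_T=\Z[Y]$, so we get $\calh^*\cong(\Lambda[Y]\otimes H^*(T))^W$. In case
(a), this is the derived Satake isomorphism of \cite[\S3]{V}.

\section{Changing the field}

The indexing sets in Theorem \ref{t:satake} depend only on $\Gamma$, but the
products in the rings $\calh_P$ depend on $q$. We need to identify these
rings for $F$ and $F'$, compatibly with restriction modulo $\ell^a$. This
rests on the following lemma. Its proof is a known argument from the theory
of graded Lie algebras; compare \cite{RLYG}.

\begin{lemma}\label{l:height}
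Let $R$ be a root system with a chosen base, let $\hgt\colon\Z R\to\Z$ be the
height, and let $\vartheta$ be an automorphism of $R$ preserving the base.
Assume some $u\in W(R)\vartheta$ fixes no nonzero vector, and has an
eigenvector which lies on no reflecting hyperplane and whose eigenvalue has
order $e$. Then for each $m$ prime to $e$, there is $w\in W(R)^\vartheta$ such
that
\[ m\cdot\hgt(\nu)\equiv\hgt(w\nu)\pmod e
\qquad\text{for all }\nu\in(\Z R)^\vartheta. \]
\end{lemma}

\begin{proof}
Let $H$ be the pinned complex adjoint group with root system $R$, maximal
torus $T_H$, and Lie algebra $\mathfrak h$. Regard $\vartheta$ as a pinned
automorphism. Let $n_+$ be the sum of the simple root vectors, and let $n_-$
be the opposite nilpotent element of the standard principal
$\mathfrak{sl}_2$-triple. The slice $n_++C_{\mathfrak h}(n_-)$ meets each
regular adjoint orbit in exactly one point \cite{Ko}.

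Let $\xi\in\C$ be any primitive $e$-th root of unity, and let $t_\xi\in T_H$
be the character $\nu\mapsto\xi^{\hgt(\nu)}$ of $\Z R$. Since $u$ is defined
over $\mathbb Q$, there is a regular $x\in\operatorname{Lie}(T_H)$ with
$ux=\xi x$. The linear map $\xi^{-1}\operatorname{Ad}(t_\xi)\vartheta$
preserves both the slice and the adjoint orbit of $x$. So it fixes their
common point $\operatorname{Ad}(g)x$. Then $g^{-1}t_\xi\vartheta g$ sends $x$
to $\xi x$. As $x$ is regular, this element normalizes $T_H$ and acts on it as
$u$.

Since $1-u$ is surjective on $T_H$, any two such lifts of $u$ to $H\vartheta$
are conjugate. Hence $t_\xi\vartheta$ and $t_{\xi^m}\vartheta$ are
$H$-conjugate. By \cite[6.4, 6.5]{Bo}, this means that the restrictions of
$t_\xi$ and $t_{\xi^m}$ to $(\Z R)^\vartheta$ are conjugate under
$W(R)^\vartheta$.
\end{proof}

Let $v$ be a square root of $q$ in $\overline{\mathbb Q}_\ell$. Let $\NN_P$ be
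the unipotent radical of the chosen Borel subgroup of $\MM_P$. The Satake
transform of $f\in\calh_P$ is
\[ s_P(f)(\mu)=v^{-\langle2\rho_P,\mu\rangle}
\sum_{y\in\NN_P(F)\mu(\varpi)x_0}f(x_0,y)\qquad(\mu\in A_P). \]
It is a ring homomorphism to the invariants of the relative Weyl group in the
group ring of $A_P$, and is triangular with powers of $v$ on the diagonal
\cite[\S4]{Ca}. Hence it is an isomorphism after tensoring with $\Z_\ell[v]$.
The target ring depends only on $\Gamma$. We regard its elements also as
$W_P$-invariant functions on $Y_P$; then $s_P$ is independent of the positive
system.

Now let $F'$ be as in Theorem \ref{ThB}, and mark the objects attached to it
with a prime. Since $q$ and $q'$ both generate $\Gamma$, we have $q'=c^2q$ for
some $c\in\Gamma$. Take $v'=cv$, and define
\[ \phi_P=(s'_P)^{-1}\circ s_P\colon
\calh_P\otimes\Z_\ell\xrightarrow{\ \cong\ }\calh'_P\otimes\Z_\ell. \]
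This ring isomorphism is defined over $\Z_\ell$, since only the ratio $v'/v=c$
enters the triangular system $s'_P(f')=s_P(f)$. The maps $\phi_P$ are
compatible with the action of $W$.

The remaining point is a calculation of the Brauer homomorphism. As in
\cite{TV}, it is done by passing to a Levi subgroup in which the centralizer
is an elliptic torus.

\begin{prop}\label{p:compatible}
Let $Q\le P$ be full, and let $r$ denote restriction of functions from $Y_Q$
to $Y_P$. Then $\phi_P\circ r\equiv r\circ\phi_Q\pmod{\ell^a}$.
\end{prop}

\begin{proof}
We show that $s_P\circ r\circ s_Q^{-1}$ is the same modulo $\ell^a$ for $F$
and for $F'$. Throughout, the elements $w_\gamma$ are those attached to $P$.

Let $\Psi$ be the set of roots in $\Phi_Q$ which vanish on $A_P$. The sum of
the positive coroots of $\Phi_P$ lies in $A_P$, so
$\Psi\cap\Phi_P=\emptyset$. Choose $\eta\in A_P$ which is strictly dominant
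for $\Phi_P$, and on which no root of $\Phi_Q\smallsetminus\Psi$ vanishes. It
defines a parabolic subgroup $\LL\NN$ of $\MM_Q$, whose Levi factor $\LL$ has
root system $\Psi$. Then $P\le\LL(\calo)$, $\NN\cap\MM_P=\NN_P$, and
$\LL\cap\MM_P$ is a torus. Choose a base of $\Psi$, let $\vartheta$ be the
element of $W(\Psi)w_q$ which preserves it, and set
$B=(\Z\Psi^\vee)^\vartheta$. We make the same choices for $F'$. Since
$\langle\vartheta'\rangle=\langle\vartheta\rangle$, the lattice $B$ is the same
for both fields.

Fix $f\in\calh_Q$ and $\mu\in A_P$. Let $f_\LL$ be the normalized constant
term of $f$ along $\NN$. It is an $\LL(\calo)$-invariant function on
$\LL(F)x_0$. Its Satake transform is the restriction of $s_Q(f)$ to
$Y^\vartheta$, and
\[ f_\LL(\mu(\varpi)x_0)=v^{-\langle2\rho_\NN,\mu\rangle}
\sum_{y\in\NN(F)\mu(\varpi)x_0}f(x_0,y), \]
where $2\rho_\NN$ is the sum of the roots of $\NN$.

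\smallskip\noindent\textbf{Step 1: } The group $P$ acts on
$\NN(F)\mu(\varpi)x_0$ and preserves $f(x_0,-)$. By the Iwasawa decomposition
of $X^P=\MM_P(F)x_0$, its fixed set is $\NN_P(F)\mu(\varpi)x_0$. The other
orbits have length divisible by $\ell^a$ (Lemma \ref{l:full}(b)). Hence
\[ s_P(rf)(\mu)\equiv v^{d}\,f_\LL(\mu(\varpi)x_0)\pmod{\ell^a}, \]
where $d$ is the sum of the $\langle\alpha,\mu\rangle$ over the roots $\alpha$
of $\NN$ outside $\Phi_P$. The element $w_q$ permutes these roots and fixes
$\mu$. If $w_q^j\alpha=\alpha$ and $\alpha|_P\ne0$, then
$q^j\equiv1\pmod\ell$. So all these orbits have length $e$, and $e\mid d$.

\smallskip\noindent\textbf{Step 2: } The Iwasawa decomposition divides
$\LL(F)x_0$ into pieces indexed by $Y^\vartheta$. Let $X_\mu$ be the union of
those indexed by $\mu+B$. This is a fiber of the Kottwitz map
$\LL(F)x_0\to Y/\Z\Psi^\vee$, and so is invariant under $\LL(\calo)$.

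By Proposition \ref{p:fixed} applied to $\LL$, the points of $\LL(F)x_0$ fixed
by $P$ are the $\nu(\varpi)x_0$ for $\nu\in A_P$. Since
$A_P\cap\Z\Psi^\vee=0$, the only one in $X_\mu$ is $\mu(\varpi)x_0$. So by
Lemma \ref{l:full}(b) again,
\[ f_\LL(\mu(\varpi)x_0)\equiv\sum_{y\in X_\mu}f_\LL(y)
=\sum_{\nu\in B}q^{\hgt(\nu)}\,s_Q(f)(\mu+\nu)\pmod{\ell^a}. \]
Here $\hgt$ is the height for $\Psi^\vee$. The equality is the definition of
the Satake transform of $f_\LL$, since the sum of the positive roots of $\Psi$
takes the value $2\hgt(\nu)$ on $\mu+\nu$.

\smallskip\noindent\textbf{Step 3: } We have now shown that
\begin{equation}\label{e:brauer}
s_P(rf)(\mu)\equiv v^d\sum_{\nu\in B}q^{\hgt(\nu)}\,s_Q(f)(\mu+\nu)
\pmod{\ell^a}.
\end{equation}
The same holds for $f'=\phi_Q(f)$, with $v'$ and $q'$ in place of $v$ and $q$,
and $s'_Q(f')=s_Q(f)$. Since $e\mid d$ and $c^e\equiv1\pmod{\ell^a}$, we have
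$v'^d\equiv v^d$. Also, $q'\equiv q^m\pmod{\ell^a}$ for some $m$ prime to $e$.

Lemma \ref{l:height} applies with $R=\Psi^\vee$ and $u=w_q$. Indeed, $w_q$
fixes no nonzero element of $\Z\Psi^\vee$, because $Y^{w_q}=A_P$. No root of
$\Psi$ vanishes on the eigenspace $V$ of Lemma \ref{l:full}(a), because
$\Psi\cap\Phi_P=\emptyset$. So the projection of a general element of $V$ to
the span of $\Psi^\vee$ is an eigenvector as required. (If $\Psi=\emptyset$,
then $B=0$ and the lemma is not needed.)

Thus there is $w\in W(\Psi)^\vartheta$ such that
$q'^{\hgt(\nu)}\equiv q^{\hgt(w\nu)}\pmod{\ell^a}$ for all $\nu\in B$. This
element fixes $\mu$ and preserves $s_Q(f)$. So the right hand side of
\eqref{e:brauer} is the same modulo $\ell^a$ for both fields, and
$s'_P(rf')\equiv s_P(rf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
The full subgroups $P\le T$ and the sets $Y_P$ depend only on
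$\Gamma=\clo q=\clo{q'}$. Let $P_0$ be the smallest full subgroup. Then
$\MM_{P_0}=\GG$ and $\calh^0=\calh_{P_0}\otimes\Lambda$. The maps $\phi_{P_0}$
and $\phi_P\otimes1$ define an isomorphism of graded algebras
\[ \calh^0\times\prod_{P\textup{ full}}\calh_P\otimes\overline H^*(P)
\xrightarrow{\ \cong\ }
\calh'^0\times\prod_{P\textup{ full}}\calh'_P\otimes\overline H^*(P). \]
It commutes with the action of $W$. By Proposition \ref{p:compatible}, and
since $\ell^a$ annihilates each $\overline H^*(P)$, it also commutes with the
restriction maps. So it matches the two subalgebras of Theorem \ref{t:satake}
in positive degrees. It does so in degree zero as well, where each $h_P$ is
the restriction of $h^0$ to $Y_P$, reduced modulo $\ell^a$. Hence it restricts
to an isomorphism $\calh^*(\GG,F;\Lambda)\cong\calh^*(\GG,F';\Lambda)$.
\end{proof}

When $-1\in W$, the fusion system of $\GG(q)$ depends only on $\clo{-1,q}$
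\cite[Theorem A(c)]{BMO}. This refinement does not carry over to Hecke
algebras. For odd $\ell$, Proposition \ref{p:additive} shows that
$\calh^1(PGL_2,F;\F_\ell)$ is nonzero if $q\equiv1\pmod\ell$, and is zero if
$q\equiv-1\pmod\ell$.

\end{document}
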